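\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\git}{/\!\!/}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
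\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}

\title{Relative Dolbeault Geometric Langlands via Cyclic Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hameister, Luo and Morrissey conjectured that the regular quotient of a tempered spherical variety $X=G/H$ branches along the Pfaffian divisor of the dual symplectic representation, and that this divisor governs the Fourier-Mukai transform of a period sheaf. Their main theorem asserts these conjectures for six families of varieties. We give a short proof of that theorem. In the Rankin-Selberg, Gross-Prasad and triple product cases, the Pfaffian is a resultant of two polynomials. Their common factor determines the stabilizer of a closed orbit, and Luna's slice theorem then gives the regular quotient. The symmetric spaces of general linear groups require only a cyclic vector. The proof covers both parities in the Gross-Prasad case, and it accounts for a monodromy of the regular quotient that occurs in the non-polarized cases.
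\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hitchin System and Its Dual}\label{sec: hitchin}

We work over an algebraically closed field $k$ of characteristic zero. Let $C$ be a smooth projective curve of genus $g\geq 2$, and let $L$ be a line bundle on $C$ with $L=K_C$ or $\deg L\geq 2g$. For a space $Y$ with an action of $\Gm$, we write $Y_L\to C$ for its twist by $L$ and $\Gamma(C,Y_L)$ for the space of sections.

A connected reductive group $G$ has Chevalley base $\fc_G=\fg\git G$ and Hitchin base $\cA_G=\Gamma(C,\fc_{G,L})$. The centralizers of regular elements descend to a smooth affine commutative group scheme $J_G$ on $\fc_G$, and $[\fg^\reg/G]\to\fc_G$ is a gerbe banded by $J_G$ \cite[\S\S2.1--2.2]{ngo}. Torsors on $C$ under $J_G$ form a Picard stack $\cP_G\to\cA_G$. An invariant form identifies $\fg$ with $\fg^*$ and $\fc_G$ with $\fc_{G^\vee}$. On classical factors we take the multiple of the trace form for which the latter identification matches eigenvalues.

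Let $\cA_G^\diamondsuit$ be the locus of sections transverse to the discriminant of each simple factor of $G$. Over it, $\cP_G$ is a Beilinson $1$-motive: \'etale locally, it is the product of an abelian scheme, a finitely generated abelian group and the classifying stack of a group of multiplicative type. Its dual $\cP_G^\vee=\Hom(\cP_G,B\Gm)$ is canonically isomorphic to $\cP_{G^\vee}$ \cite{DP,CZ}. The Poincar\'e bundle therefore defines a Fourier-Mukai functor $\FM$ from sheaves on $\cP_G$ to sheaves on $\cP_{G^\vee}$.

For $G=\GL_r$, the stack $\cP_G$ is the Picard stack of the spectral curve, and the duality is given by the Deligne pairing \cite[\S1.3]{deligne}. This makes sense whenever the spectral curve is smooth. For $G=\GL_r$ we let $\cA_G^\diamondsuit$ denote that larger locus.

\subsection{The Regular Quotient and the $A$ Side}

Let $X=G/H$ be one of the varieties in Figure \ref{fig: table}. Put $V=\fh^\perp\subset\fg$ and $\fc=V\git H$, and let $V^\reg\subset V$ be the locus where the stabilizer $H_x$ has minimal dimension. The \emph{regular quotient} $\fr$ is the fppf sheaf associated to $T\mapsto V^\reg(T)/H(T)$. It is the unique sheaf over which $[V^\reg/H]$ is a gerbe, and it maps to $\fc$. Set
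\[
\cA=\Gamma(C,\fc_L),\qquad \cA^\reg=\Gamma(C,\fr_L).
\]
Over the loci that we use, the stabilizers of regular elements will be computed explicitly. They descend to a subgroup $J$ of the pullback of $J_G$ to $\fr$. Torsors under $J$ form a Picard stack $\cP\to\cA^\reg$ with a map $p\colon\cP\to\cP_G$. The object on the $A$ side is $p_*\cO_\cP$.

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|c|}
\hline
\text{Name} & X=G/H & G_X^\vee & S_X\\
\hline
\text{Diagonal} & H\times H/H & H^\vee & 0\\
\text{Odd linear} & \GL_{2n+1}/\GL_n\times\GL_{n+1} & \Sp_{2n} & 0\\
\text{Friedberg-Jacquet} & \GL_{2n}/\GL_n\times\GL_n & \Sp_{2n} & T^*\std\\
\text{Triple product} & \PGL_2^3/\PGL_2 & G^\vee & \std\otimes\std\otimes\std\\
\text{Rankin-Selberg} & \GL_n\times\GL_{n+1}/\GL_n & G^\vee & T^*(\std\otimes\std)\\
\text{Gross-Prasad} & \SO_n\times\SO_{n+1}/\SO_n & G^\vee & \std\otimes\std\\
\hline
\end{array}
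\]
\caption{The six families and their dual data. Here $n\geq1$.}
\label{fig: table}
\end{figure}

\subsection{The Dual Representation and the $B$ Side}

Ben-Zvi, Sakellaridis and Venkatesh \cite{bzsv} describe the dual of $T^*X$ by a subgroup $G_X^\vee\subset G^\vee$ and a symplectic representation $(\rho,S_X)$ of $G_X^\vee$. These are listed in Figure \ref{fig: table}. In the diagonal case, $H^\vee$ is embedded by $(1,\theta)$, where $\theta$ is a Chevalley involution. In every case $\fc$ and $\fc_{G_X^\vee}$ are the same closed subvariety of $\fc_G=\fc_{G^\vee}$, and we identify them. Inclusion of regular centralizers gives a map $\kappa\colon\cP_{G_X^\vee}\to\cP_{G^\vee}$.

For a $\Gm$-stable divisor $\fD\subset\fc$, let $\fc_\fD$ be the scheme made of two copies of $\fc$ glued along $\fc\setminus\fD$. The associated \emph{cleaved cover} is $Z=\Gamma(C,\fc_{\fD,L})\to\cA$. The object on the $B$ side is the direct image of the structure sheaf under
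\[
\hat q\colon \cP_{G_X^\vee}\times_\cA Z\to\cP_{G_X^\vee}\xrightarrow{\ \kappa\ }\cP_{G^\vee},
\]
for the divisor $\fD$ specified below.

\subsection{The Main Theorem}

We prove the main theorem of Hameister, Luo and Morrissey \cite[Theorem 1.12]{HLM} in the following form.

\begin{thm}\label{thm: main}
Let $X$ be one of the varieties in Figure \ref{fig: table}.
\begin{enumerate}
\item The function $\det(d\rho)$ on $\fg_X^\vee$ is the square of an invariant polynomial $\Pf_X$, which is unique up to sign.
\item Let $\fD=(\Pf_X)\subset\fc$, and let $\fc^\circ$ be the complement of the singular locus of $\fD$. Then $\fc\setminus\fc^\circ$ has codimension at least two, and \'etale locally on $\fc^\circ$ the map $\fr\to\fc$ is isomorphic to $\fc_\fD\to\fc$. In particular, the branching divisor, over which $\fr\to\fc$ generically has two preimages, is $\fD$.
\item Let $U\subset\cA\cap\cA_G^\diamondsuit$ be the open set of those $a$ for which the section $\Pf_X(a)$ has only simple zeros, and let $d$ be the relative dimension of $\cP$ over $U$. Then, over $U$,
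\[
\FM(p_*\cO_\cP)\simeq \hat q_*\cO_{\cP_{G_X^\vee}\times_\cA Z}[-d].
\]
\end{enumerate}
\end{thm}

The three parts give Conjectures 1.7, 1.11 and 1.10 of \cite{HLM} for these varieties. The set $U$ contains the set $\cA^\natural$ over which the last of these is stated. Uniqueness in (1) is automatic, since polynomials form a domain.

\begin{remark}
In the odd linear case every spectral curve is singular, so part (3) is vacuous, as it is in \cite{HLM}. In the Friedberg-Jacquet case with $n\geq2$, the discriminant of $\GL_{2n}$ has a square factor on $\fc$, so no point of $\cA$ is transverse to it. We enlarged $\cA_G^\diamondsuit$ in order to give (3) content in this case: $U$ contains the spectral curves $t^{2n}=a$ for which $a$ has simple zeros.
\end{remark}

Section \ref{sec: duality} reduces (3) to two conditions. Section \ref{sec: symmetric} treats the first three rows of Figure \ref{fig: table}, and Section \ref{sec: tempered} treats the last three together.

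\subsection{Relation to Earlier Work}

In \cite{HLM}, the last three rows are handled separately by matrix normal forms, with the Gross-Prasad case written out for even $n$. For the two infinite families, both divisors are expanded in monomial symmetric functions and compared by generalized Newton identities. The symmetric cases rest on the theory of \cite{HM}. The passage to Fourier-Mukai transforms uses a Galois description of $J$, Knop's group schemes and a comparison of Abel-Jacobi maps. The present proof needs none of these steps. It does not compute an equation for the branching divisor at all. Instead it detects branching from the stabilizer of a closed orbit, using Lemma \ref{lem: closed orbits}.

Several ideas come from elsewhere. The regular quotient is due to Garc\'ia-Prada and Pe\'on-Nieto \cite{gppn} and to unpublished work of Morrissey and Ng\^o. The local model of $\Gm$ acting on a plane appears in \cite{HM,HLM}, and the formal computation in Proposition \ref{prop: reduction} follows \cite[\S\S2, 6]{HLM}. Lemma \ref{lem: closed orbits} is a form of the classical realization theory of Kronecker and Kalman \cite{kalman}. Rallis and Schiffmann \cite{RS} studied these actions by cyclic vectors. Colarusso and Evens \cite{CE} determined the closed orbits, using orbits on flag varieties, and showed that the fibers away from $\fD$ are single orbits. Duality between pullback and norm is the reason given by Hitchin \cite{hitchin} for the appearance of $\Sp_{2n}$ in the Friedberg-Jacquet case.

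According to \cite[\S1.5]{HLM}, Ben-Zvi, Sakellaridis and Venkatesh have a proof of a version of the matching of divisors for strongly tempered varieties. We have not seen that argument.

One step below has no counterpart in \cite{HLM}. There, (3) is deduced from a global isomorphism $\fr\simeq\fc_\fD$ away from codimension two. Such an isomorphism does not exist in the triple product case, nor in the Gross-Prasad case with $n\geq3$ (Remark \ref{rmk: monodromy}). Lemma \ref{lem: trivial} shows that (3) holds as stated nonetheless.

\subsection{Conventions}

Sheaves of modules are quasi-coherent and functors are derived. Direct images from a Picard stack with infinitely many components are direct sums over the components. The dimension of a Beilinson $1$-motive means that of its abelian part. Kernels of maps of Picard stacks are fiber products with the unit section. We write $f_y(t)=\det(t-y)$ for a matrix $y$, and we call $y$ \emph{cyclic} if it has a cyclic vector. The cyclic matrices are the regular elements of $\mathfrak{gl}_r$.

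\section{Cleaved Covers and Fourier-Mukai Duality}\label{sec: duality}

In this section we assume parts (1) and (2) of Theorem \ref{thm: main} for $X$.

\subsection{Cleaved Covers}

Let $m=\frac12\dim S_X$ be the degree of $\Pf_X$, and put $N=m\deg L$. Let $\cA^\tr\supset U$ be the set of all $a\in\cA$ for which $\Pf_X(a)\in H^0(C,L^m)$ has only simple zeros. By the chain rule, such a section $a$ takes values in $\fc^\circ_L$.

\begin{lem}\label{lem: covers}
Over $\cA^\tr$, both $\cA^\reg$ and $Z$ are finite \'etale of degree $2^N$.
\end{lem}

\begin{proof}
For a scheme $T$ over $\fc^\circ$, let $T_\fD$ be the preimage of $\fD$. A lift of $T$ to $\fc_\fD$ is a decomposition of $T_\fD$ into two disjoint open sets, one for each copy of $\fc$. Hence lifts of $T$ correspond, by restriction, to lifts of $T_\fD$. This property is \'etale local, so it also holds for $\fr$. Over $\fD\cap\fc^\circ$, both $\fc_\fD$ and $\fr$ are finite \'etale of degree two.

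The zero scheme $\Delta\subset C\times\cA^\tr$ of $\Pf_X(a)$ is finite \'etale of degree $N$ over $\cA^\tr$. By the previous paragraph, each of $\cA^\reg$ and $Z$ is the space of sections, relative to $\cA^\tr$, of an \'etale double cover of $\Delta$. \'Etale locally on $\cA^\tr$, both $\Delta$ and its double cover split, and there are $2^N$ sections.
\end{proof}

Let $\cE_A$ and $\cE_B$ be the direct images of $\cO_{\cA^\reg}$ and $\cO_Z$ on $\cA^\tr$. They are vector bundles of rank $2^N$. Let $e_1,\dots,e_r$ be the degrees of the basic invariants on $V$, so that $\cA=\bigoplus_iH^0(C,L^{e_i})$.

\begin{lem}\label{lem: trivial}
If $m\geq2$ and $\sum_i e_i\leq 2m$, then $\cE_A$ and $\cE_B$ are trivial.
\end{lem}

\begin{proof}
The sections of $L^m$ with a multiple zero form a hypersurface in $H^0(C,L^m)$. Indeed, they form the cone over the intersection of $|L^m|$ with the diagonal divisor of the smooth variety $\Sym^NC$. This intersection is a proper subset by Bertini's theorem, and it is nonempty because $h^0(L^m)\geq 3g-3\geq3$. Therefore $\cA^\tr=\Spec R$, where $R$ is a localization of the polynomial ring $k[\cA]$.

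Every finitely generated $R$-module is a localization of a finitely generated $k[\cA]$-module, so it has a finite free resolution by Hilbert's syzygy theorem. Hence $\cE_A$ and $\cE_B$ are stably free. By Bass's cancellation theorem \cite[\S9]{bass}, a stably free module over a commutative noetherian ring is free if its rank exceeds the Krull dimension. This applies here, since $N\geq4$ and
\[
\dim\cA=\sum_i h^0(L^{e_i})\leq\sum_ie_i\deg L\leq 2N<2^N.\qedhere
\]
\end{proof}

\subsection{The Fourier-Mukai Transform}

Let $\iota\colon\cP'\to\cP''$ be a homomorphism of Beilinson $1$-motives over $U$ whose induced map on component groups has finite kernel. Let $d$ be the dimension of $\cP'$, and let $e$ be the unit section of its dual. We use Mukai's formulas \cite{mukai}, in the setting of \cite[Appendix A]{CZ}:
\begin{equation}\label{eqn: mukai}
\FM\circ\iota_*\simeq(\iota^\vee)^*\circ\FM,\qquad \FM(\cO_{\cP'})\simeq e_*\cO_U[-d].
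\end{equation}
In general the second formula is twisted by a line bundle on the base. That line bundle is trivial here, because $U$ is open in an affine space.

In each of our cases, $J$ will be the pullback of a subgroup scheme of $J_G|_{\fc^\circ}$, and the torsors under this subgroup will give a homomorphism $\iota\colon\cP'\to\cP_G$ as above. Thus $\cP=\cP'\times_\cA\cA^\reg$ over $U$.

\begin{prop}\label{prop: reduction}
In this situation, part (3) of Theorem \ref{thm: main} holds provided that
\begin{enumerate}
\item[(a)] $\iota^\vee$ is flat, with kernel $\kappa\colon\cP_{G_X^\vee}\to\cP_{G^\vee}$;
\item[(b)] $\cE_A\simeq\cE_B$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn: mukai}, (a) and flat base change, $\FM(\iota_*\cO)\simeq(\iota^\vee)^*e_*\cO_U[-d]\simeq\kappa_*\cO[-d]$. By the projection formula, $p_*\cO=\iota_*\cO\otimes\cE_A$ and $\hat q_*\cO=\kappa_*\cO\otimes\cE_B$, and $\FM$ commutes with tensoring by a vector bundle on $U$. Now apply (b).
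\end{proof}

Condition (b) is clear when there is a $\Gm$-equivariant isomorphism $\fr\simeq\fc_\fD$ over $\fc^\circ$, for then $\cA^\reg\simeq Z$ over $\cA^\tr$.

\section{The Symmetric Cases}\label{sec: symmetric}

\subsection{The Diagonal Case}

Here $V=\{(x,-x):x\in\fh\}$ is the adjoint representation of $H$. By \S\ref{sec: hitchin}, $\fr=\fc=\fc_H$ and $J=J_H$. Since $S_X=0$, we have $\Pf_X=1$. This proves (1), (2) and condition (b).

The elements $x$ and $-x$ have the same centralizer. This gives an isomorphism $\epsilon\colon J_H\to(-1)^*J_H$, and hence $\epsilon\colon\cP_H\to(-1)^*\cP_H$, where $-1\in\Gm$ acts on the bases. We have $\iota=(1,\epsilon)$. Let $\check\epsilon$ be the corresponding map for $H^\vee$. Both maps are induced by the automorphism $-1$ of $L$, and the duality is canonical, so $\epsilon^\vee=\check\epsilon^{-1}$. Thus $\iota^\vee(\xi,\eta)=\xi+\check\epsilon^{-1}\eta$. This is a projection up to an automorphism of its source, so it is flat. Its kernel is the graph of $-\check\epsilon$.

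The involution $\theta$ inverts a maximal torus of $H^\vee$. It therefore sends a regular element $y$ of the Lie algebra of this torus to $-y$, and it inverts the centralizer of $y$. So $\theta$ induces $-\check\epsilon$ on $J_{H^\vee}$ over the regular semisimple locus, and hence everywhere by density. Thus $\kappa$ is also the graph of $-\check\epsilon$. This proves (a), and Proposition \ref{prop: reduction} gives (3).\qed

\subsection{The Friedberg-Jacquet and Odd Linear Cases}

Let $W=W_0\oplus W_1$ be a $\mathbb Z/2$-graded space with $\dim W_1=n$. In the \emph{even} case $\dim W_0=n$, and in the \emph{odd} case $\dim W_0=n+1$. Then $G=\GL(W)$, $H=\GL(W_0)\times\GL(W_1)$, and $V$ is the space of odd endomorphisms of $W$. For $x\in V$, we have $f_x(t)=F(t^2)$ in the even case and $f_x(t)=tF(t^2)$ in the odd case, with $F$ monic of degree $n$. The coefficients of $F$ are the coordinates on $\fc$, and the corresponding point of $\fc_{\Sp_{2n}}$ has characteristic polynomial $F(t^2)$. Part (1) holds with $\Pf_X=F(0)$ in the even case and $\Pf_X=1$ in the odd case.

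\begin{prop}\label{prop: graded}
There is a $\Gm$-equivariant isomorphism $\fr\simeq\fc_\fD$ over $\fc$, and $J$ is the group of even units of $\cO[t]/(f_x)$.
\end{prop}

\begin{proof}
For $x\in V$, the maps $\ad x\colon\fh\to V$ and $\ad x\colon V\to\fh$ are transposes up to sign. So $\dim Gx=2\dim Hx$, as in \cite{KR}. The space $V$ contains a cyclic element, namely multiplication by $t$ on $k[t]/(t^{\dim W})$. Hence $V^\reg$ is the set of cyclic elements of $V$.

Let $x\in V^\reg$. A vector is cyclic for $x$ exactly when it has nonzero image in the line $\coker(x-\lambda)$ for every eigenvalue $\lambda$. If $\lambda\neq0$, then both $W_0$ and $W_1$ surject onto this line, because $w$ and $\lambda^{-1}xw$ have the same image. If $\lambda=0$, the line is graded, so exactly one of them surjects. Let $V_i\subset V$ be the open set of elements having a cyclic vector in $W_i$. Taking a general vector of $W_i$, we find that
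\[
V^\reg=V_0\cup V_1,\qquad V_0\cap V_1=\{x\in V^\reg:\det x\neq0\}.
\]

For any scheme $T$ and $x\in V_i(T)$, a cyclic vector in $W_i$ exists Zariski locally on $T$. It identifies $(W\otimes\cO_T,x)$ with $(\cO_T[t]/(f_x),t)$, graded so that $1$ has parity $i$. Conversely, this model exists for every $F$. It has the same graded dimension as $W$, except in the odd case with $i=1$, where it follows that $V_1$ is empty. So the sheaf quotient of each nonempty $V_i$ by $H$ is $\fc$. In the odd case this gives $\fr=\fc$. In the even case it gives two copies of $\fc$ glued over $F(0)\neq0$. Each $V_i$ is $\Gm$-stable, and the graded automorphisms of the model are the even units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} in these cases]
Proposition \ref{prop: graded} gives (2) and condition (b). In the odd case, the curve $tF(t^2)=0$ is singular over the zeros of $F(0)\in H^0(C,L^{2n})$, so $U$ is empty.

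It remains to prove (a) in the even case. Over $U$, the spectral curve $\Sigma=\{F(t^2)=0\}$ is smooth, and so is its quotient $Y=\{F(s)=0\}$ by $t\mapsto-t$. Let $\pi\colon\Sigma\to Y$ be the quotient map. By Proposition \ref{prop: graded}, $\iota$ is the map of Picard stacks $\pi^*\colon\Pic(Y)\to\Pic(\Sigma)$. The identity $\langle\pi^*M,M'\rangle\simeq\langle M,\Nm M'\rangle$ for the Deligne pairing shows that $\iota^\vee=\Nm$. Since $\Nm\circ\pi^*$ is multiplication by $2$, the map $\Nm$ is surjective on tangent spaces, hence smooth.

For the same reason, $\Nm\colon J_G|_\fc\to J$ is a surjection of \'etale sheaves. So the kernel of $\iota^\vee$ is the stack of torsors under the group of units $b\in\cO[t]/(F(t^2))$ with $b(t)b(-t)=1$. This group is $J_{\Sp_{2n}}\subset J_{\GL_{2n}}$, because a regular element $y\in\mathfrak{sp}_{2n}$ is cyclic and the adjoint of $b(y)$ is $b(-y)$. This proves (a).
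\end{proof}

\section{The Strongly Tempered Cases}\label{sec: tempered}

The isogeny $\SO_3\times\SO_4\to\PGL_2^3$ maps $\SO_3$ isomorphically onto the diagonal $\PGL_2$. The dual isogeny pulls $\std\otimes\std$ back to $\std\otimes\std\otimes\std$. So the triple product case has the same $H$, $V$ and $d\rho$ as the Gross-Prasad case with $n=3$, and all the invariant theory below applies to it.

We treat the Rankin-Selberg (\emph{linear}) and Gross-Prasad (\emph{orthogonal}) cases together. Let $E=k^n$, with its standard quadratic form in the orthogonal case, so that $H=\GL(E)$ or $\SO(E)$. The space $V$ consists of the pairs $(-A,x)$ with
\[
x=\begin{pmatrix}A&u\\ v&w\end{pmatrix},\qquad A\in\fh,\quad u\in E,\quad v\in E^*,\quad w\in k,
\]
where $v=-u^t$ and $w=0$ in the orthogonal case. We denote such a pair by $x$. As a representation of $H$,
\begin{equation}\label{eqn: V}
V\simeq\fh\oplus E\oplus E^*\oplus k\quad\text{or}\quad V\simeq\fh\oplus E.
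\end{equation}
The identification $\fc=\fc_G$ is the known fact that $k[V]^H$ is freely generated by the basic invariants of $A$ and of $x$; see \cite[Theorem 10.1]{knop} and \cite[Proposition 2.2, Remark 2.3]{CE}.

\subsection{The $B$ Side Equation}\label{sec: B side}

Let $y$ be $A$ or $x$. In the linear case put $F_y=f_y$, and let $\alpha_i$ and $\beta_j$ be the roots of $F_A$ and $F_x$. In the orthogonal case define $F_y$ by $f_y(t)=F_y(t^2)$ or $f_y(t)=tF_y(t^2)$, according to the parity of the size of $y$, and let $\alpha_i^2$ and $\beta_j^2$ be the roots of $F_A$ and $F_x$.

At the point of $\fc_{G^\vee}$ defined by $(-A,x)$, the eigenvalues of $d\rho$ are $\pm(\beta_j-\alpha_i)$ in the linear case and $\pm\beta_j\pm\alpha_i$ in the orthogonal case. There is an even number of pairs of opposite eigenvalues. Hence (1) holds with the resultant
\[
\Pf_X=\Res(F_A,F_x).
\]
On a Cartan subalgebra, this is a product of pairwise nonproportional linear forms. So $\fD$ is reduced, and $\fc\setminus\fc^\circ$ has codimension at least two.

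\subsection{The Regular Quotient and the $A$ Side}

To $x\in V$ we attach two $A$-stable subspaces of $E$:
\[
E_0=\mathrm{span}\{A^iu:i\geq0\},\qquad E_1=\bigcap_{i\geq0}\ker(vA^i).
\]
In the orthogonal case $E_1=E_0^\perp$. Let $A_0$ and $A_1$ be the restrictions of $A$ to them.

\begin{lem}\label{lem: closed orbits}
Suppose that the orbit $Hx$ is closed. Then $E=E_0\oplus E_1$, the stabilizer $H_x$ is the centralizer of $A_1$ in $\GL(E_1)$ or $\SO(E_1)$ respectively, and
\[
f_{A_1}=\gcd(f_A,f_x).
\]
\end{lem}

\begin{proof}
Choose a decomposition $E=M_1\oplus M_0\oplus M_{-1}$ with $M_1=E_0\cap E_1$ and $M_1\oplus M_0=E_0+E_1$, and let $\gamma(z)$ act on $M_i$ by $z^i$. In the orthogonal case $M_1$ is isotropic and $M_1^\perp=E_0+E_1$, so we can arrange that $\gamma(z)\in\SO(E)$.

The matrix $A$ preserves $M_1$ and $M_1\oplus M_0$, the vector $u$ lies in $M_1\oplus M_0$, and $v$ vanishes on $M_1$. So $\lim_{z\to0}\gamma(z)x$ exists. It is obtained by replacing $A$ by its diagonal blocks, and $u$ and $v$ by their components along $M_0$. For the limit, the two subspaces are $E_0/M_1\subset M_0$ and $M_1\oplus(E_1/M_1)\oplus M_{-1}$. Thus $\dim E_0$ drops by $\dim M_1$, and $\dim E_1$ grows by $\dim M_{-1}$. But the limit lies in $Hx$. Hence $M_1=M_{-1}=0$, that is, $E=E_0\oplus E_1$.

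An element of $H_x$ is the identity on $E_0$, preserves $E_1$ and commutes with $A_1$. Conversely, every such element of $H$ fixes $x$. This gives the stabilizer.

Finally, the formula for the determinant of a block matrix gives
\begin{equation}\label{eqn: schur}
\frac{f_x(t)}{f_A(t)}=t-w-v(t-A)^{-1}u=t-w-\sum_{i\geq0}vA^iu\;t^{-i-1}.
\end{equation}
For a polynomial $b$ and $i\geq0$, the coefficient of $t^{-i-1}$ in $bf_x/f_A$ is $-vA^ib(A)u$. So $bf_x/f_A$ is a polynomial if and only if $b(A)u\in E_1$. Since $E_0\cap E_1=0$, this means that $b(A)u=0$, or equivalently that $f_{A_0}$ divides $b$. Therefore $f_{A_0}$ is the denominator of $f_x/f_A$ in lowest terms, and $\gcd(f_A,f_x)=f_A/f_{A_0}=f_{A_1}$.
\end{proof}

\begin{lem}\label{lem: stabilizers}
Suppose that $Hx$ is closed and lies over $c\in\fc^\circ$. If $c\notin\fD$, then $H_x=1$. If $c\in\fD$, then $H_x\simeq\Gm$, and its weights on $E$ are $1,0,\dots,0$ in the linear case and $1,-1,0,\dots,0$ in the orthogonal case.
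\end{lem}

\begin{proof}
Let $R=\gcd(F_A,F_x)$. The resultant is the determinant of the Sylvester matrix, whose corank at $c$ is $\deg R$. So $\Pf_X$ vanishes at $c$ to order at least $\deg R$. Since $c\in\fc^\circ$, we get $\deg R=1$ if $c\in\fD$, and $\deg R=0$ otherwise. In the linear case $\dim E_1=\deg R$ by Lemma \ref{lem: closed orbits}, and we are done.

In the orthogonal case, that lemma shows that $f_{A_1}$ is $R(t^2)$ or $tR(t^2)$. If $R=1$, then $\dim E_1\leq1$ and $\SO(E_1)$ is trivial. If $\deg R=1$, then $A_1$ lies in $\mathfrak{so}_2$ or $\mathfrak{so}_3$, and its centralizer is $\SO_2$ unless $f_{A_1}=t^3$.

To exclude this possibility, let $y$ be whichever of $A$ and $x$ has even size, and let $y'$ be the other. Write $F_y(s)=F_y(0)+s\tilde F(s)$. As functions on $\fc$,
\[
\Pf_X\equiv\pm F_{y'}(0)\Res(\tilde F,F_{y'})\pmod{F_y(0)},
\]
and $F_y(0)=\det y$ is the square of the Pfaffian of $y$, which is a function on $\fc$. If $t^3$ divides both $f_y$ and $f_{y'}$ at $c$, then $F_y(0)$, $\tilde F(0)$ and $F_{y'}(0)$ vanish at $c$, and hence so does $\Res(\tilde F,F_{y'})$. Then $\Pf_X$ vanishes to order at least two, contrary to $c\in\fc^\circ$.
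\end{proof}

We use Luna's slice theorem \cite{luna} in the following form. Let a reductive group $H$ act linearly on $V$, let $Hx$ be a closed orbit, and put $N_x=V/(\fh\cdot x)$. Then $H_x$ is reductive, and the maps $[V/H]\to V\git H$ and $[N_x/H_x]\to N_x\git H_x$ become isomorphic over a common \'etale neighborhood of the images of $x$ and $0$.

\begin{prop}\label{prop: local model}
Over $\fc^\circ$, the group $H$ acts on $V^\reg$ with trivial stabilizers, and $\fr$ is \'etale locally isomorphic to $\fc_\fD$.
\end{prop}

\begin{proof}
Let $Hx$ be the closed orbit over $c\in\fc^\circ$. If $c\notin\fD$, then $H_x=1$, so $[V/H]\to\fc$ is an isomorphism near $c$ by the slice theorem. In particular, the regular points of $V$ are those with finite stabilizer.

Let $c\in\fD$, so that $H_x=\Gm$. Since $\fh\cdot x\simeq\fh/\fh_x$, formula \eqref{eqn: V} shows that $N_x$ is isomorphic to $\fh_x\oplus E\oplus E^*\oplus k$ or $\fh_x\oplus E$ as a representation of $H_x$. By Lemma \ref{lem: stabilizers}, in both cases it is the sum of a line of weight $1$, a line of weight $-1$ and a trivial representation. In the corresponding coordinates, the quotient map is
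\[
(z_+,z_-,z_0)\mapsto(z_+z_-,z_0).
\]
The regular locus is $\{z_+\neq0\}\cup\{z_-\neq0\}$. Each of these two sets is a $\Gm$-torsor over $N_x\git\Gm$, and they meet over $z_+z_-\neq0$. So regular stabilizers are trivial, and \'etale locally at $c$, the space $\fr$ consists of two copies of $\fc$ glued off a smooth divisor through $c$.

We have now shown that a point of $\fc^\circ$ has two preimages in $\fr$ if it lies on $\fD$, and one otherwise. The smooth divisor is therefore the pullback of the reduced divisor $\fD$.
\end{proof}

\subsection{Proof of the Main Theorem}

Parts (1) and (2) follow from \S\ref{sec: B side} and Proposition \ref{prop: local model}. The same proposition shows that $J$ is trivial over $\fc^\circ$, also in the triple product case. So $\cP'=U$, and $\iota^\vee$ is the structure map $\cP_{G^\vee}\to U$. Since $G_X^\vee=G^\vee$, condition (a) holds.

For $\SO_1\times\SO_2/\SO_1$ the divisor $\fD$ is empty, and (b) is clear. In the other cases, the pair $(m,\sum_ie_i)$ is
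\[
\big(n(n+1),\,(n+1)^2\big)\ \text{ with } n\geq1,\qquad\text{or}\qquad \big(\lfloor n^2/2\rfloor,\,n(n+1)/2\big)\ \text{ with } n\geq2.
\]
Thus $m\geq2$ and $\sum_ie_i\leq2m$, and Lemma \ref{lem: trivial} gives (b). Proposition \ref{prop: reduction} now gives (3). This completes the proof of Theorem \ref{thm: main}.\qed

\begin{remark}
In the Rankin-Selberg case the covers $\cA^\reg$ and $Z$ are themselves isomorphic over $\cA^\tr$. The locus where $u$ is cyclic for $A$ has quotient $\fc$: in the basis $u,Au,\dots,A^{n-1}u$, the matrix $A$ is the companion matrix of $f_A$, and $(v,w)$ corresponds bijectively to $f_x$ by \eqref{eqn: schur}. The same holds for the locus where $v$ is cyclic. By the computation following \eqref{eqn: schur}, the two loci meet exactly over $\fc\setminus\fD$. This gives an open embedding $\fc_\fD\subset\fr$, which is an equality over $\fc^\circ$ by Proposition \ref{prop: local model}.
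\end{remark}

\begin{remark}\label{rmk: monodromy}
Let $H=\SO_n$ with $n\geq3$, which includes the triple product case. Then $H$ is connected and has no nontrivial characters, so an irreducible element of $k[V]^H$ stays irreducible in $k[V]$. The preimage in $V$ of a component of $\fD$ is therefore irreducible; compare \cite[Theorem 1.1]{CE}. An isomorphism $\fr\simeq\fc_\fD$ away from codimension two would produce two disjoint nonempty open subsets of this preimage. So there is no such isomorphism: monodromy along $\fD$ exchanges the two sheets, and \cite[Conjecture 1.4]{HLM} must be read \'etale locally in these cases. The isomorphism that we construct in Theorem \ref{thm: main}(3) then depends on the trivializations chosen in Lemma \ref{lem: trivial}.
\end{remark}

\end{document}
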